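\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{question}{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\begin{document}

\title{Formality and the Golod property for monomial rings}
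\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a monomial ring. We show that the Koszul dga of $R$ is formal whenever the minimal free resolution of $R$ is simplicial. We also show that the Golod property is equivalent to the gcd condition for a class of cellular resolutions which strictly contains the simplicial ones. In the opposite direction, for every $r\geq 3$ we construct a monomial ring whose first nonzero Massey product has length $r$. Its regularity, projective dimension and codimension are the least possible.
\end{abstract}

\section{Introduction}

Let $k$ be a field, let $S=k[x_1,\ldots,x_n]$ and let $\m=(x_1,\ldots,x_n)$. A \emph{monomial ring} is a quotient $R=S/I$ by an ideal $I\subseteq\m^2$ generated by monomials. It is \emph{Golod} if Serre's coefficientwise bound
\[
\sum_{j\geq 0}\dim\tor^R_j(k,k)\,t^j\leq\frac{(1+t)^n}{1-\sum_{j\geq 1}\dim\tor^S_j(R,k)\,t^{j+1}}
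\]
is an equality. Write $K_R$ for the Koszul dga of $R$, whose homology is $\tor^S(R,k)$. We say that $R$ satisfies $(B_r)$ if all Massey products of lengths $2,\ldots,r$ of classes of positive degree are defined and contain only zero. In particular, $(B_2)$ says that the product vanishes. By a theorem of Golod \cite{golod}, $R$ is Golod exactly when it satisfies $(B_r)$ for all $r$.

The same dga occurs in topology. If $R$ is the Stanley--Reisner ring of a simplicial complex $\Sigma$, then $K_R$ models the cochains of the moment-angle complex $Z_\Sigma$ \cite{bp}. Massey products in $K_R$ therefore obstruct the formality of $Z_\Sigma$, and they are often nontrivial \cite{ds,limonchenko,gl}.

Berglund and J\"ollenbeck \cite{bj} asserted that $(B_2)$ suffices for a monomial ring to be Golod. Katth\"an \cite{katthan} disproved this with a ring carrying a nonzero triple Massey product, and showed that $(B_r)$ does suffice when $r=\max(2,\reg R-2)$. Frankhuizen \cite{f1} proved that $(B_2)$ suffices for rooted rings. He showed that for these rings it is also equivalent to the \emph{gcd condition} of \cite{jollenbeck}: the product of any two coprime minimal generators of $I$ is divisible by a third minimal generator. In \cite{f2} he extended both equivalences to \emph{simplicially resolvable} rings, those whose minimal free resolution is supported on a simplicial complex. He also showed that their higher Massey products are trivial, provided that the Taylor resolution has a standard Morse matching. These results suggest the following.

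\begin{question}
Which Massey products can be nonzero for a monomial ring, and how does the answer depend on the shape and size of its minimal free resolution?
\end{question}

Our first theorem determines $K_R$ up to quasi-isomorphism for every simplicially resolvable ring, Golod or not. Write $m_\sigma$ for the least common multiple of a set $\sigma$ of generators.

\begin{maintheorem}\label{A}
Suppose that the minimal free resolution of $R$ is supported on a simplicial complex $\Delta$. Then $K_R$ is formal. It is quasi-isomorphic to the algebra with zero differential, basis $\{u_\sigma\}_{\sigma\in\Delta}$ and product
\begin{equation}\label{product}
u_\alpha u_\beta=\begin{cases}\sgn(\alpha,\beta)\,u_{\alpha\cup\beta}&\text{if }\gcd(m_\alpha,m_\beta)=1\text{ and }\alpha\cup\beta\in\Delta,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{maintheorem}

Theorem \ref{A} contains the Golod criteria of \cite{f1,f2}. It also removes the matching hypothesis from the second result of \cite{f2}, and strengthens its conclusion from the triviality of Massey products to formality.

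The Golod criterion itself holds beyond the simplicial case. Suppose that a regular CW complex $X$ supports the minimal free resolution. We call $X$ \emph{faithful} if, among the faces of any one cell, divisibility of labels implies inclusion. We call it \emph{neighbourly} if any two vertices of a cell with coprime labels are joined by an edge. In the simplicial case both conditions hold automatically.

\begin{maintheorem}\label{B}
Suppose that the minimal free resolution of $R$ is supported on a faithful regular CW complex $X$.
\begin{enumerate}
\item If no cell of $X$ has $r+1$ vertices with pairwise coprime labels, then $R$ is Golod if and only if it satisfies $(B_r)$.
\item If $X$ is neighbourly, then the Golod property, the vanishing of the product on $\tor^S(R,k)$ and the gcd condition are all equivalent.
\end{enumerate}
\end{maintheorem}

One might hope that for arbitrary monomial rings some fixed $(B_r)$ could replace $(B_2)$, or at least that Katth\"an's bound could be lowered. Neither is the case.

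\begin{maintheorem}\label{C}
For every field $k$ and every $r\geq3$ there is a squarefree monomial ring $R=S/I$ in $3r$ variables which satisfies $(B_{r-1})$ but not $(B_r)$, and for which
\[
\reg R=r+2,\qquad \pd_S R=2r-2,\qquad \hgt I=r.
\]
Among monomial rings satisfying $(B_{r-1})$ but not $(B_r)$, each of these three numbers is the least possible. Among the squarefree ones, so is the number of variables.
\end{maintheorem}

Examples with $r=3$ are due to Katth\"an \cite{katthan}; see also Limonchenko and Panov \cite{lp}. The lower bounds on the regularity and on the number of variables also come from \cite{katthan}. Nontrivial Massey products of every length were constructed in \cite{limonchenko,gl}. The new feature of Theorem \ref{C} is that \emph{all} shorter products vanish.

As in \cite{burke,f1}, we work with $A_\infty$-structures on the minimal free resolution, but we never compute one. Instead we show that, whichever structure is chosen, certain chain endomorphisms automatically commute with it up to coherent homotopy.

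\section{Cellular resolutions}

We write multidegrees as monomials, and all maps are understood to preserve multidegrees. For a free $S$-module $P$ we put $\bar P=P\otimes_Sk$, and we use a bar in the same way for maps. A map $f$ is \emph{minimal} if $\bar f=0$.

Let $X$ be a finite regular CW complex whose vertices are the minimal generators of $I$. The \emph{label} $m_\sigma$ of a cell $\sigma$ is the lcm of its vertices. We include the empty cell, with label $1$. Following \cite{bps,bs}, let $F_X$ be the free $S$-module with a basis element $u_\sigma$ of degree $|\sigma|=\dim\sigma+1$ and multidegree $m_\sigma$ for each cell, and with differential
\[
du_\sigma=\sum_{\tau\text{ a facet of }\sigma}[\sigma:\tau]\,\frac{m_\sigma}{m_\tau}\,u_\tau .
\]
Here $[\sigma:\tau]=\pm1$ are the incidence numbers. For a monomial $v$, let $X_{\leq v}$ be the subcomplex of cells whose labels divide $v$.

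\begin{theorem}[\cite{bs}]\label{bs}
The complex $F_X$ resolves $R$ if and only if every nonempty $X_{\leq v}$ is acyclic over $k$. The resolution is minimal if and only if no cell has the same label as one of its proper faces.
\end{theorem}

The full simplex gives the \emph{Taylor resolution} $T$. It is a dga with
\[
u_\alpha u_\beta=\sgn(\alpha,\beta)\gcd(m_\alpha,m_\beta)\,u_{\alpha\cup\beta}
\]
for disjoint $\alpha$ and $\beta$, and $u_\alpha u_\beta=0$ otherwise. Here $\sgn(\alpha,\beta)$ is the sign of the shuffle. If $K_S$ denotes the Koszul resolution of $k$, there are dga quasi-isomorphisms $\bar T\leftarrow T\otimes_SK_S\to K_R$.

\begin{definition}
Suppose that $F_X$ is the minimal free resolution of $R$.
\begin{enumerate}
\item $X$ is \emph{faithful} if, whenever $\alpha$ and $\tau$ are faces of a common cell and $m_\alpha$ divides $m_\tau$, the cell $\alpha$ is a face of $\tau$.
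\item $X$ is \emph{neighbourly} if any two coprime vertices of a common cell are the endpoints of an edge.
\end{enumerate}
\end{definition}

\begin{lemma}\label{simplicial}
A simplicial complex supporting the minimal free resolution is faithful and neighbourly.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\tau$ lie in a common simplex, with $m_\alpha\mid m_\tau$. Then $\alpha\cup\tau$ is a simplex with label $m_\tau$, so $\alpha\cup\tau=\tau$ by minimality. The second property is clear.
\end{proof}

\begin{example}\label{square}
Let $I=(yps,\,wps,\,wpt,\,wqt,\,wqs)\subseteq k[p,q,s,t,w,y]$. Let $X$ be the square on the last four generators, in this cyclic order, together with an edge from $yps$ to $wps$. By Theorem \ref{bs}, $F_X$ is the minimal free resolution, and by inspection $X$ is faithful and neighbourly. The ring is not simplicially resolvable. Indeed, $\tor_3^S(R,k)$ is nonzero in multidegree $wpqst$, but any three generators dividing $wpqst$ include two with that lcm.
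\end{example}

\begin{remark}\label{polar}
Polarization preserves least common multiples, divisibility and coprimality. It therefore does not change the dga $\bar T$, the complexes supporting the minimal free resolution, or any of the conditions above. Hence \emph{we assume from now on that $I$ is squarefree}.
\end{remark}

\section{$A_\infty$-algebras}

We recall the standard facts that we need; see \cite{lh} for details. Let $A$ be a graded free module over a commutative ring, with a distinguished basis element $1$, and let $sA$ be its suspension. A \emph{cochain of arity $l$} is a linear map $(sA)^{\otimes l}\to sA$. It is \emph{normalised} if it vanishes whenever an argument is $s1$. With the Koszul sign rule, put
\[
f\circ g=\sum f(\mathrm{id}^{\otimes i}\otimes g\otimes\mathrm{id}^{\otimes j}),\qquad [f,g]=f\circ g-(-1)^{|f||g|}g\circ f .
\]

\begin{definition}
An \emph{$A_\infty$-structure} on $A$ is a sequence $b=(b_l)_{l\geq1}$ of cochains of arity $l$ and degree $-1$ with $b\circ b=0$. We write $\mu_l\colon A^{\otimes l}\to A$ for the operation of degree $l-2$ corresponding to $b_l$. The structure is \emph{strictly unital} if $1$ is a unit for $\mu_2$ and $b_l$ is normalised for $l\neq2$.
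\end{definition}

Cochains correspond to coderivations of the tensor coalgebra on $sA$, and the bracket corresponds to the commutator. Hence $[b,[b,f]]=0$. If $b$ is strictly unital, then $[b,-]$ preserves normalised cochains.

Let $F$ be the minimal free resolution of $R$. Put $H=\bar F=\tor^S(R,k)$, and let $H_+$ be its part of positive degree. Fix an inclusion $i\colon F\to T$ of a direct summand with contractible complement and with $i(1)=1$. When $F$ is simplicial we take the evident inclusion. It is of this form because $T/F$ is a bounded exact complex of free modules.

\begin{definition}
A strictly unital $S$-linear $A_\infty$-structure on $F$ is \emph{admissible} if $\mu_1=d$ and $i$ extends to an $A_\infty$-morphism $F\to T$.
\end{definition}

Admissible structures exist by homotopy transfer \cite{merkulov,markl}. To apply it, choose a projection $p\colon T\to F$ and a homotopy $\phi$ from $ip$ to the identity with $\phi i=0$, $p\phi=0$ and $\phi^2=0$. These side conditions give strict unitality.

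An admissible structure reduces to an $A_\infty$-structure $\bar b$ on $H$ with $\bar b_1=0$ which is quasi-isomorphic to $\bar T$, and so to $K_R$. All multidegrees occurring in $H$ are squarefree. Consequently
\begin{equation}\label{coprime}
\bar\mu_l(h_1,\ldots,h_l)=0\quad\text{unless the multidegrees of }h_1,\ldots,h_l\text{ are pairwise coprime.}
\end{equation}

\begin{lemma}\label{gauge}
Let $b$ be admissible, let $r\geq3$, and let $f$ be a normalised cochain on $F$ of arity $r-1$ and degree $0$. Then there is an admissible structure $b'$ with $\bar b'_l=\bar b_l$ for $l<r$ and $\bar b'_r=\bar b_r+[\bar b_2,\bar f]$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the automorphism of the tensor coalgebra with components $\mathrm{id}$ and $f$, and put $b'=\Phi^{-1}b\,\Phi$. Since $f$ is normalised, $b'$ is strictly unital. Since $\Phi$ is an $A_\infty$-isomorphism with linear part the identity, $b'$ is admissible. Comparing the components of $\Phi b'=b\,\Phi$ gives $b'_l=b_l$ for $l<r-1$, together with
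\[
b'_{r-1}=b_{r-1}+[b_1,f],\qquad b'_r=b_r+b_2\circ f-f\circ b'_2 .
\]
Now reduce modulo $\m$ and use $\bar b_1=0$.
\end{proof}

Next we fix our conventions for Massey products. Let $h_1,\ldots,h_r\in H_+$ be homogeneous. A \emph{defining system} consists of cycles $a_{uu}\in K_R$ representing $h_u$ and of elements $a_{uv}$, for $u<v$ and $(u,v)\neq(1,r)$, such that $da_{uv}=z_{uv}$. Here
\begin{equation}\label{massey}
z_{uv}=\sum_{l=u+1}^{v}(-1)^{|a_{u,l-1}|+1}a_{u,l-1}\,a_{lv}.
\end{equation}
Each $z_{uv}$ is a cycle as soon as the equations for the shorter intervals hold. The Massey product $\langle h_1,\ldots,h_r\rangle$ is the set of all classes $[z_{1r}]$ obtained in this way.

\begin{theorem}[{\cite[Theorem A]{f1}; see also \cite{burke,bmm}}]\label{Br}
Let $b$ be admissible. Then $R$ satisfies $(B_r)$ if and only if $\bar\mu_l$ vanishes on $H_+$ for $2\leq l\leq r$. If $R$ satisfies $(B_{r-1})$, then $\langle h_1,\ldots,h_r\rangle$ consists of the single class $\pm\bar\mu_r(h_1,\ldots,h_r)$.
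\end{theorem}

\section{Lifting chain maps on $A_\infty$-resolutions}\label{lifting}

Fix an admissible structure $b$ on $F$ and a squarefree monomial $w\neq1$. Let $\p$ be the ideal generated by the variables dividing $w$, and let $S'=S/\p$. Then $F/\p F$ is an $A_\infty$-algebra over $S'$. Choose a multihomogeneous basis of $F$, and define two free $S'$-submodules of $F/\p F$:
\begin{itemize}
\item $F'$ is spanned by the basis elements of multidegree coprime to $w$;
\item $M$ is spanned by the basis elements of multidegree divisible by $w$.
\end{itemize}
No multidegree of $F/\p F$ is divisible by the square of a variable in $\p$. It follows that $N=F'\oplus M$ is an $A_\infty$-subalgebra, and that every operation with two arguments in $M$ vanishes.

Let $\C^l$ be the graded space of normalised cochains on $N$ of arity $l$ which vanish unless exactly one argument lies in $M$. Such cochains take values in $M$, and $[b_i,\C^l]\subseteq\C^{l+i-1}$.

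\begin{lemma}\label{exact}
For $l\geq2$, the complex $(\C^l,[b_1,-])$ is exact.
\end{lemma}
\begin{proof}
Let $v\in I$ be a monomial coprime to $w$. The homology of the strand $M_{wv}$ is $\tor^S(R,S/\p)_{wv}$. This can be computed from the Koszul complex of $R$ on the variables in $\p$. In multidegree $wv$ every coefficient in that Koszul complex is a multiple of $v$, and so is zero in $R$. Thus $M_{wv}$ is exact.

Now $\C^l$ is the multidegree-preserving part of $\Hom_{S'}(P,sM)$, where
\[
P=\bigoplus_{i+j=l-1}s(F'/S'1)^{\otimes i}\otimes sM\otimes s(F'/S'1)^{\otimes j}
\]
is a finite complex of free $S'$-modules. The multidegree of each basis element of $F'/S'1$ lies in $I$, since $F$ is a summand of $T$. As $l\geq2$, each basis element of $P$ therefore has multidegree $wv$ with $v$ as above. Filtering $P$ by homological degree gives a finite filtration of $\C^l$ whose quotients are sums of shifts of the exact complexes $M_{wv}$.
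\end{proof}

The next lemma says that every chain endomorphism of $M$ is the linear part of an endomorphism of $A_\infty$-bimodules over $F'$.

\begin{lemma}\label{extend}
Let $e_1\in\C^1$ be given by an $S'$-linear chain map $M\to M$ of degree $0$. Then there are $e_l\in\C^l$ of degree $0$, for $l\geq2$, such that
\[
\sum_{i=1}^{l}[b_i,e_{l+1-i}]=0\qquad\text{for all }l\geq1.
\]
In particular, $[\bar b_2,\bar e_1]=0$ on $\bar N$. If $r\geq3$ and $\bar b_i=0$ for $3\leq i<r$, then on $\bar N$
\begin{equation}\label{key}
[\bar b_r,\bar e_1]=-[\bar b_2,\bar e_{r-1}].
\end{equation}
\end{lemma}
\begin{proof}
The equation for $l=1$ holds by hypothesis. Let $l\geq2$, suppose that $e_1,\ldots,e_{l-1}$ have been found, and let $e$ be their sum. The components of $[b,e]$ of arity less than $l$ vanish. Its component of arity $l$ is
\[
o=\sum_{i=2}^l[b_i,e_{l+1-i}]\in\C^l .
\]
The arity $l$ component of the identity $[b,[b,e]]=0$ reads $[b_1,o]=0$. By Lemma \ref{exact}, $o=-[b_1,e_l]$ for some $e_l\in\C^l$. This completes the induction. The last two statements are the reductions modulo $\m$ of the equations for $l=2$ and $l=r$.
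\end{proof}

Faithful complexes provide chain maps to which this applies.

\begin{lemma}\label{projection}
Let $F=F_X$ with $X$ faithful. Let $\alpha$ be a nonempty cell and take $w=m_\alpha$. Then the map $e_\alpha\colon M\to M$ which fixes $u_\sigma$ if $\alpha$ is a face of $\sigma$, and kills $u_\sigma$ otherwise, is a chain map.
\end{lemma}
\begin{proof}
In $M$, the element $du_\sigma$ involves only those facets $\tau$ of $\sigma$ for which $m_\alpha\mid m_\tau$. If $\alpha$ is a face of $\sigma$, then it is a face of each such $\tau$ by faithfulness. If $\alpha$ is not a face of $\sigma$, then it is not a face of any $\tau$.
\end{proof}

\begin{theorem}\label{support}
Let $F=F_X$ with $X$ faithful, and let $r\geq2$. Suppose that $\bar\mu_l$ vanishes on $H_+$ for $2\leq l<r$. If $\gamma_1,\ldots,\gamma_r$ are nonempty cells and $u_\sigma$ occurs in $\bar\mu_r(u_{\gamma_1},\ldots,u_{\gamma_r})$, then every $\gamma_j$ is a face of $\sigma$.
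\end{theorem}
\begin{proof}
By \eqref{coprime}, the labels of the $\gamma_j$ are pairwise coprime. Fix $j$, and apply Lemma \ref{extend} with $w=m_{\gamma_j}$ and $e_1=e_{\gamma_j}$. Then $u_{\gamma_j}\in\bar M$, and the other arguments lie in $\bar F'$.

We claim that $[\bar b_r,\bar e_1]$ vanishes on these arguments. For $r=2$ this is part of Lemma \ref{extend}. For $r\geq3$, each term on the right of \eqref{key} involves a product of two elements of $H_+$, and such products are zero. Since $\bar e_1$ fixes $u_{\gamma_j}$, the claim says that $\bar e_1$ fixes $\bar\mu_r(u_{\gamma_1},\ldots,u_{\gamma_r})$. Hence $\gamma_j$ is a face of $\sigma$.
\end{proof}

\section{Formality for simplicially resolvable rings}

In this section $F=F_\Delta$ for a simplicial complex $\Delta$, which is faithful by Lemma \ref{simplicial}. We remove the operations $\bar\mu_r$ one at a time, following the obstruction theory of Kadeishvili \cite{kadeishvili}. The required coboundaries will come from \eqref{key}.

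\begin{lemma}\label{mu2}
For every admissible structure, the product $\bar\mu_2$ is given by \eqref{product}.
\end{lemma}
\begin{proof}
By \eqref{coprime} and unitality, we may assume that $\alpha$ and $\beta$ are nonempty with coprime labels. They are then disjoint. By Theorem \ref{support} with $r=2$, any face occurring in $\bar\mu_2(u_\alpha,u_\beta)$ contains $\alpha\cup\beta$. Such a face has $|\alpha|+|\beta|$ vertices, so it equals $\alpha\cup\beta$. Hence the product is zero if $\alpha\cup\beta\notin\Delta$. If $\alpha\cup\beta\in\Delta$, then \eqref{product} already holds in $\bar T$, and the inclusion identifies $(H,\bar\mu_2)$ with the homology algebra of $\bar T$.
\end{proof}

Given a face $\sigma$, join two of its vertices when they are not coprime. The connected components of this graph are faces of $\Delta$ with pairwise coprime labels, and we call them the \emph{components} of $\sigma$. Let $\|\sigma\|$ be their formal sum in the free abelian group on $\Delta$. Then
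\begin{equation}\label{additive}
\|\alpha\cup\beta\|=\|\alpha\|+\|\beta\|\qquad\text{if }\gcd(m_\alpha,m_\beta)=1\text{ and }\alpha\cup\beta\in\Delta .
\end{equation}

The normalised cochains on $H$ have a basis of \emph{elementary cochains} $(\gamma_1,\ldots,\gamma_l;\sigma)$. Here the $\gamma_j$ are nonempty faces with $m_{\gamma_1}\cdots m_{\gamma_l}=m_\sigma$, so their labels are pairwise coprime. This cochain sends $su_{\gamma_1}\otimes\cdots\otimes su_{\gamma_l}$ to $su_\sigma$ and kills all other basis tensors.

\begin{definition}
The \emph{defect} of $(\gamma_1,\ldots,\gamma_l;\sigma)$ is $\|\gamma_1\|+\cdots+\|\gamma_l\|-\|\sigma\|$. We write $f^{D}$ for the part of a cochain $f$ of defect $D$.
\end{definition}

Put $\delta=[\bar b_2,-]$. By Lemma \ref{mu2}, $\delta$ sends an elementary cochain to a signed sum of elementary cochains of two kinds. In the first kind, some $\gamma_j$ is split into two nonempty faces with coprime labels. In the second, a new argument $\gamma$ with label coprime to $m_\sigma$ is added at one end, and $\sigma$ is replaced by $\sigma\cup\gamma$. By \eqref{additive}, $\delta$ preserves the defect.

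\begin{lemma}\label{defect}
Let $D\neq0$ be the defect of some elementary cochain. Then there is a nonempty face $\alpha$ with the following property: for every elementary cochain $(\gamma_1,\ldots,\gamma_l;\sigma)$ of defect $D$, the face $\alpha$ is a component of some $\gamma_j$ and is not contained in $\sigma$.
\end{lemma}
\begin{proof}
All coefficients of $D$ are $0$ or $\pm1$. Let $D_+$ and $D_-$ be the sets of faces with coefficient $1$ and $-1$ respectively, and let $\rho$ be the union of the faces in $D_-$. For any elementary cochain of defect $D$ there is a set $E$ of faces such that the components of the $\gamma_j$ form $D_+\sqcup E$ and the components of $\sigma$ form $D_-\sqcup E$. In particular $\rho$ is a face, and $\prod_{\alpha\in D_+}m_\alpha=m_\rho$.

Suppose that every $\alpha\in D_+$ is contained in $\rho$. Their union is then a face of $\rho$ with label $m_\rho$, so it equals $\rho$ by minimality. The members of $D_+$ are connected and have pairwise coprime labels, so they are the components of $\rho$. Thus $D_+=D_-$, which is impossible since $D\neq0$.

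We may therefore choose $\alpha\in D_+$ with $\alpha\not\subseteq\rho$, and this choice depends only on $D$. The label of $\alpha$ is coprime to the label of each face in $E$, so $\alpha$ is disjoint from these faces. Hence $\alpha\not\subseteq\sigma$.
\end{proof}

\begin{lemma}\label{coboundary}
Let $r\geq3$ and let $b$ be admissible with $\bar b_l=0$ for $3\leq l<r$. Then $\bar b_r=-\delta g$ for a normalised cochain $g$ on $H$ of arity $r-1$ and degree $0$.
\end{lemma}
\begin{proof}
It suffices to treat each part $\bar b_r^{D}$ separately. If $(\gamma_1,\ldots,\gamma_r;\sigma)$ has defect $0$, then the $\gamma_j$ partition $\sigma$, and so $|\sigma|=\sum|\gamma_j|$. Since $\mu_r$ has degree $r-2>0$, it follows that $\bar b_r^{0}=0$.

Let $D\neq0$ with $\bar b_r^D\neq0$, and choose $\alpha$ as in Lemma \ref{defect}. Apply Lemma \ref{extend} with $w=m_\alpha$ and $e_1=e_\alpha$. In an elementary cochain of defect $D$, one argument has $\alpha$ as a component and the others have labels coprime to $w$. So it is a cochain on $\bar N$ with exactly one argument in $\bar M$. On such a cochain, the operator $[\bar b_2,-]$ computed in $\bar N$ agrees with $\delta$. Indeed, a splitting of an argument cannot split the connected face $\alpha$, and any new argument has label coprime to $w$. Moreover, the operator computed in $\bar N$ preserves every defect, again by \eqref{additive}. Taking the part of defect $D$ in \eqref{key} therefore gives
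\[
[\bar b_r,\bar e_1]^{D}=-\delta\bigl(\bar e_{r-1}^{\,D}\bigr).
\]
For each elementary cochain of defect $D$, the projection $\bar e_1$ fixes the argument in $\bar M$, because that argument contains $\alpha$. It kills the value, because $\alpha\not\subseteq\sigma$. So the left-hand side is $\bar b_r^{D}$.
\end{proof}

\begin{theorem}\label{formal}
The resolution $F_\Delta$ has an admissible structure in which $\mu_l$ is minimal for every $l\geq3$. In particular, Theorem \ref{A} holds.
\end{theorem}
\begin{proof}
Suppose that $b$ is admissible with $\bar b_l=0$ for $3\leq l<r$; for $r=3$ this is no condition. Take $g$ as in Lemma \ref{coboundary}, and let $f$ be the $S$-linear cochain on $F$ with the same matrix as $g$. Lemma \ref{gauge} yields an admissible $b'$ with $\bar b'_l=0$ for $3\leq l\leq r$. Only finitely many steps are needed, because \eqref{coprime} forces $\bar b_l=0$ for $l>\max(n,2)$.

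The reduction of the final structure is the graded algebra \eqref{product}, and it has an $A_\infty$-quasi-isomorphism to $\bar T$. Over a field, dgas which are quasi-isomorphic as $A_\infty$-algebras are connected by dga quasi-isomorphisms \cite{lh}. Hence $K_R$ is formal.
\end{proof}

\begin{corollary}
Let $R$ be simplicially resolvable. Then every Massey product of length at least $3$ which is defined contains zero. If $R=\mathbb{Q}[\Sigma]$, then the moment-angle complex $Z_\Sigma$ is formal.
\end{corollary}
\begin{proof}
The first statement holds in any formal dga. For the second, give an element of homological degree $i$ and internal degree $j$ the cohomological degree $2j-i$. Then $K_R$ is a commutative model of $Z_\Sigma$ \cite[Chapter 8]{bp}, and the quasi-isomorphisms above respect this grading. In characteristic zero, a commutative dga which is formal as a dga is formal as a commutative dga \cite{saleh}.
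\end{proof}

\begin{remark}
In Theorem \ref{formal}, ``minimal'' cannot be replaced by ``zero'', since there is a simplicial minimal resolution with no dga structure \cite{katthandga}. Nor does Theorem \ref{A} extend to all cellular resolutions, since the ring of \cite{katthan} has a minimal cellular resolution and a nonzero triple Massey product.
\end{remark}

\section{The Golod property for faithful resolutions}

\begin{lemma}\label{edge}
Let $F_X$ be the minimal free resolution of $R$. If $R$ satisfies the gcd condition, then no edge of $X$ has coprime endpoints.
\end{lemma}
\begin{proof}
Suppose that an edge $\varepsilon$ has coprime endpoints $m$ and $m'$, and let $m''$ be a third generator dividing $mm'$. Since $m'\nmid m''$, the monomial $\lcm(m,m'')$ is a proper divisor of $mm'$. Likewise, so is $\lcm(m',m'')$. By Theorem \ref{bs}, there is an edge path from $m$ through $m''$ to $m'$ all of whose labels are proper divisors of $mm'$. Together with $\varepsilon$, it gives a $1$-cycle in $X_{\leq mm'}$ in which $\varepsilon$ has nonzero coefficient. By minimality, $\varepsilon$ lies in no $2$-cell of $X_{\leq mm'}$. The cycle is therefore not a boundary, which contradicts Theorem \ref{bs}.
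\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We begin with the first statement, allowing $r=1$, where $(B_1)$ is the empty condition. Suppose that $R$ satisfies $(B_r)$ but is not Golod. By Theorem \ref{Br}, the least $l\geq2$ for which $\bar\mu_l$ is nonzero on $H_+$ exists and exceeds $r$. By \eqref{coprime} and Theorem \ref{support}, some cell has $l$ nonempty faces with pairwise coprime labels. Choosing a vertex from each contradicts the hypothesis. The converse is part of Golod's theorem.

Now let $X$ be neighbourly. If $R$ is Golod, then the product vanishes. If the product vanishes, then the gcd condition holds, as noted in \cite[Lemma 2.4]{katthan}. Indeed, if no third generator divides the product of coprime generators $m$ and $m'$, then $u_mu_{m'}$ spans $\bar T$ in multidegree $mm'$ and is not a boundary. Finally, assume the gcd condition. By Lemma \ref{edge} and neighbourliness, no cell has two coprime vertices. So $R$ is Golod by the first statement with $r=1$.
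\end{proof}

\begin{example}
The minimal free resolution of $I=(x_1x_2,x_2x_3,x_3x_4,x_4x_5,x_5x_1)$ is supported on a pentagon, which is faithful. The gcd condition holds, but $S/I$ is Gorenstein of codimension $3$ and so is not Golod. Thus neighbourliness cannot be omitted from the second part of Theorem \ref{B}. On the other hand, Example \ref{square} shows that this part covers rings which are not simplicially resolvable.
\end{example}

\section{Rings whose first nonzero Massey product has length $r$}

Fix $r\geq3$, write $[r]=\{1,\ldots,r\}$, and let $S=k[c_i,x_i,y_i\mid i\in[r]]$. For $A\subseteq[r]$, put $c_A=\prod_{i\in A}c_i$ and $V_A=\{x_i,y_i\mid i\in A\}$. Let $V=V_{[r]}$. For $W\subseteq V$, let $\ind W\subseteq[r]$ be the set of indices occurring in $W$. We identify a subset of $V$ with the product of its elements.

Place the elements of $V$ on a circle in the order $x_1,\ldots,x_r,y_1,\ldots,y_r$. For $A\neq[r]$, the \emph{cut point} of $A$ is the first element of the list
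\[
y_1,\ x_r,\ x_2,\ x_3,\ \ldots,\ x_{r-1}
\]
which does not belong to $V_A$.

\begin{definition}
For nonempty $A\subseteq[r]$, define a graph $G_A$ with vertex set $V_A$ as follows. If $|A|=1$, it has no edges. If $|A|\geq2$, the points of $V_A$ divide the circle into arcs. Each arc gives an edge of $G_A$, except for the arc containing the cut point when $A\neq[r]$. Let
\[
I=\bigl(c_A\,pq\ \big|\ \emptyset\neq A\subseteq[r],\ p\neq q\text{ non-adjacent vertices of }G_A\bigr),\qquad R=S/I .
\]
\end{definition}

Thus $G_{[r]}$ is a $2r$-gon, and $G_A$ is a path when $2\leq|A|<r$. The vertices $x_i$ and $y_i$ are never adjacent.

\begin{example}
For $r=3$, the ideal $I$ is generated by the three monomials $c_ix_iy_i$ together with
\[
c_1c_2x_2y_1,\quad c_2c_3x_3y_2,\quad c_1c_3x_1x_3,\quad c_1c_2c_3y_1y_3,\quad c_1c_2c_3x_1y_2,\quad c_1c_2c_3x_2y_3 .
\]
\end{example}

\begin{lemma}\label{monotone}
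Let $A\subseteq[r]$ and $E\subseteq V$. Then $c_AE\notin I$ if and only if $E\cap V_A$ is empty, a vertex or an edge of $G_A$.
\end{lemma}
\begin{proof}
Since $G_A$ has no triangles, it suffices to show the following: if $A'\subsetneq A$ and $p,q\in V_{A'}$ are adjacent in $G_A$, then they are adjacent in $G_{A'}$. The points $p$ and $q$ have different indices, so $|A'|\geq2$. The open arc defining the edge $pq$ contains no point of $V_A$, so it is also one of the arcs of $V_{A'}$. Suppose that it contains the cut point of $A'$. This point is not in $V_A$, while all earlier points of the list lie in $V_{A'}\subseteq V_A$. So it is also the cut point of $A$, and $pq$ is not an edge of $G_A$. This is a contradiction.
\end{proof}

Write $\hat p$ for the exterior generator of $K_R$ with $d\hat p=p$. The homology of $K_R$ lies in the squarefree multidegrees $c_AW$, where $A\subseteq[r]$ and $W\subseteq V$. In such a multidegree, $K_R$ has a basis of elements
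\[
(A',E)=c_{A'}E\prod_{i\in A\setminus A'}\hat c_i\prod_{p\in W\setminus E}\hat p,\qquad A'\subseteq A,\quad E\subseteq W,\quad c_{A'}E\notin I,
\]
with the exterior factors taken in a fixed order. Let $L$ be the span of those basis elements, over all $A$ and $W$, for which $\ind W\subseteq A'$. It is closed under the differential and under products of elements of coprime multidegrees.

We call $|E|$ the \emph{weight} of $(A',E)$. Weights add under multiplication. By Lemma \ref{monotone}, \emph{every element of $L$ of weight at least $3$ is zero}. We call the multidegree $c_AW$ \emph{tight} if $A=\ind W\neq\emptyset$.

\begin{lemma}\label{model}
In each squarefree multidegree $c_AW\neq1$, the inclusion $L\subseteq K_R$ is a quasi-isomorphism. Moreover, the following hold.
\begin{enumerate}
\item In a tight multidegree, $L$ is the augmented cochain complex of the subgraph of $G_A$ induced on $W$, with weight $j$ corresponding to cochains of degree $j-1$.
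\item In any other multidegree, every homology class is represented by a cycle of $L$ of weight $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $K_R/L$ by $|A'|$. The associated graded complex splits according to $A'$, and in each summand there is some $p\in W\setminus V_{A'}$. By Lemma \ref{monotone}, adding $p$ to $E$ does not affect whether $c_{A'}E\in I$. Each summand is therefore the cone of an identity map, and so $K_R/L$ is exact.

In a tight multidegree we must have $A'=A$, and the first statement follows from Lemma \ref{monotone}. For the second, note that $L$ is zero in multidegree $c_AW$ unless $\ind W\subseteq A$. So we may choose $i\in A\setminus\ind W$. The elements of weight $2$ form a subcomplex. The quotient has as a basis all $(A',E)$ with $\ind W\subseteq A'\subseteq A$ and $|E|\leq1$. Pairing $A'$ with $A'\cup\{i\}$ shows that this quotient is also the cone of an identity map. Hence the homology of the subcomplex maps onto that of $L$.
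\end{proof}

It follows that every nonzero class in $H_+$ which is homogeneous in both gradings is of one of two types. Either it is \emph{heavy}, meaning that it is represented by a cycle of $L$ of weight $2$. Or it is \emph{light}, meaning that it has a tight multidegree and is represented by a cycle of $L$ of weight $1$.

\begin{lemma}\label{short}
The ring $R$ satisfies $(B_{r-1})$.
\end{lemma}
\begin{proof}
Let $2\leq j<r$ and assume $(B_{j-1})$. By Theorem \ref{Br} and \eqref{coprime}, it suffices to show that $0\in\langle h_1,\ldots,h_j\rangle$ for nonzero homogeneous classes with pairwise coprime multidegrees. Let $a_{uu}\in L$ be a representative of $h_u$, of weight $2$ or $1$ according to its type. By induction on $v-u$, we solve $da_{uv}=z_{uv}$ for all $u<v$, including $(u,v)=(1,j)$. The solution will be homogeneous of weight $1$ in $L$ if $h_u,\ldots,h_v$ are all light, and zero otherwise.

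Suppose first that one of $h_u,\ldots,h_v$ is heavy. In each term of \eqref{massey}, one factor is zero or has weight $2$, and the other is zero or has positive weight. So $z_{uv}=0$, and we take $a_{uv}=0$.

Suppose now that all of them are light, with multidegrees $c_{A_l}W_l$. Then $z_{uv}$ is a cycle of weight $2$ in the tight multidegree $c_AW$, where $A=\bigsqcup A_l$ and $W=\bigsqcup W_l$. If $W\neq V$, then the subgraph of $G_A$ induced on $W$ is a forest. By Lemma \ref{model}, $z_{uv}$ is then the boundary of an element of weight $1$.

It remains to exclude $W=V$. In that case $W_l=V_{A_l}$ for each $l$, because $W_l\subseteq V_{A_l}$ and the $A_l$ are disjoint. As $h_l\neq0$, the graph $G_{A_l}$ is disconnected, and so $|A_l|=1$. This gives $r=v-u+1\leq j$, a contradiction.
\end{proof}

The defining system in the next proof is modelled on those of Limonchenko \cite{limonchenko}. Put
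\[
\xi_i=c_ix_i\hat y_i,\qquad \zeta_i=-c_iy_i\hat x_i,\qquad \eta_i=c_i\hat x_i\hat y_i .
\]
Then $\xi_i$ and $\zeta_i$ are cycles, and $d\eta_i=\xi_i+\zeta_i$.

\begin{lemma}\label{long}
The Massey product $\langle[\zeta_1],\ldots,[\zeta_r]\rangle$ contains a nonzero class of homological degree $2r-2$ and internal degree $3r$.
\end{lemma}
\begin{proof}
For $u\leq v$, let $a_{uv}=(-1)^{v-u}\zeta_u\eta_{u+1}\cdots\eta_v$. These elements have odd degree, so all signs in \eqref{massey} are positive. Given $u<l\leq v$, write $\eta^{(l)}$ for the product $\eta_{u+1}\cdots\eta_v$ with the factor $\eta_l$ omitted. Then
\[
da_{uv}=(-1)^{v-u-1}\sum_{l=u+1}^v\zeta_u(\xi_l+\zeta_l)\,\eta^{(l)},\qquad
z_{uv}=(-1)^{v-u-1}\sum_{l=u+1}^v\zeta_u\zeta_l\,\eta^{(l)} .
\]
Let $A=\{u,\ldots,v\}$. The term $\zeta_u\xi_l\eta^{(l)}$ has coefficient $\pm c_Ay_ux_l$, so it vanishes unless $y_ux_l$ is an edge of $G_A$. The neighbours of $y_u$ in $V_A$ along the circle are $x_v$ and $y_{u+1}$. Hence only $l=v$ can contribute to $da_{uv}-z_{uv}$.

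If $u>1$, the cut point of $A$ is $y_1$. If $u=1$ and $v<r$, it is $x_r$. In both cases it lies on the arc from $x_v$ to $y_u$. Thus $da_{uv}=z_{uv}$ whenever $(u,v)\neq(1,r)$, and these $a_{uv}$ form a defining system. For $(u,v)=(1,r)$ we obtain
\[
[z_{1r}]=\pm[\zeta_1\xi_r\eta_2\cdots\eta_{r-1}].
\]
Under Lemma \ref{model}, this is the class of the cochain dual to the edge $x_ry_1$ of the polygon $G_{[r]}$. That class is nonzero over every field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemmas \ref{short} and \ref{long}, the ring $R$ satisfies $(B_{r-1})$ but not $(B_r)$. Lemma \ref{long} also gives $\reg R\geq r+2$ and $\pd_SR\geq2r-2$.

For a basis element $(A',E)$ of $L$, the internal degree exceeds the homological degree by $|A'|+|E|\leq r+2$. Hence $\reg R=r+2$. A heavy class has homological degree at most
\[
(r-|\ind W|)+2|\ind W|-2\leq2r-2 .
\]
A light class has homological degree $|W|-1$, and $W\neq V$ because $G_{[r]}$ is connected. Hence $\pd_SR=2r-2$. Finally, $I$ is contained in $(c_1,\ldots,c_r)$ and contains the regular sequence $c_1x_1y_1,\ldots,c_rx_ry_r$. So $\hgt I=r$.

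For the lower bounds, let $R=S/I$ now be any monomial ring which satisfies $(B_{r-1})$ but not $(B_r)$. Polarization preserves regularity, projective dimension and height, so we may take $I$ to be squarefree. By Theorem \ref{Br}, we have $\bar\mu_r(h_1,\ldots,h_r)\neq0$ for some homogeneous $h_l\in H_+$. This class has degree at least $r+(r-2)$, and so $\pd_SR\geq2r-2$. By \eqref{coprime}, the multidegrees of the $h_l$ are pairwise coprime monomials in $I$, and so $\hgt I\geq r$.

By \cite[Theorem 4.1]{katthan}, a monomial ring satisfying $(B_j)$ for $j=\max(2,\reg R-2)$ is Golod. Hence $\reg R\geq r+2$. By \cite[Proposition 4.4]{katthan}, under $(B_{r-1})$ an $r$-fold Massey product vanishes if one of its arguments has internal degree exactly one more than its homological degree. Each $h_l$ therefore has internal degree at least $3$. Their multidegrees are squarefree and pairwise coprime, so $S$ has at least $3r$ variables.
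\end{proof}

\begin{remark}
Two related problems are not settled here. Theorem \ref{A} determines the rational homotopy type of $Z_\Sigma$ for simplicially resolvable $\mathbb{Q}[\Sigma]$, but not its integral homotopy type. Also, Theorem \ref{C} gives the least number of variables only among squarefree ideals.
\end{remark}

\end{document}
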